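\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{Inversion of the spherical mean transform with centers on the boundary
of an arbitrary polygon or polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain exact inversion formulae for the spherical mean transform with
centers on the boundary of any Lipschitz polyhedron, convex or not, in any
dimension. The general formula is a series of backprojections along broken
lines, and we prove that it converges geometrically. One version of the series
is insensitive to sources outside the polyhedron. Another uses only radii up to
half of the diameter, the least that permits stable inversion in a convex
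polyhedron. For all polygons, and for all right prisms in 3D, we also give
formulae with finitely many terms.
\end{abstract}

\section*{Introduction}

In thermo- and photoacoustic tomography one records an acoustic wave on a
surface and seeks the initial pressure $f$ that produced it. If the speed of
sound is constant, the record is equivalent to the means of $f$ over the spheres
centered on that surface. For a general closed surface, $f$ can be found by time
reversal, by eigenfunction expansions, or by iterations that solve the wave
equation at each step \cite{AK,SU}. Formulae that only differentiate the data
and integrate them against known kernels are much rarer.

Such formulae were found for spheres \cite{FPR,XW,FHR,K07}, and later for
ellipsoids \cite{Nat,Halt} and certain algebraic surfaces \cite{Pal}. Among
smooth closed convex surfaces, the universal backprojection formula of \cite{XW}
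is exact only for ellipsoids \cite{AgK}. For spheres there are also formulae
that need half of the usual measurement time \cite{DK,EHK}.

The work closest to ours is that of Kunyansky \cite{K11}. He treats rectangles,
three triangles, the right prisms over these figures and one tetrahedron, and
his formulae tolerate exterior sources. He continues the data by odd
reflections, which requires every dihedral angle to have the form $\pi/k$
(compare \cite{Keller}). In 2D his formulae are exact only if one integrates
over infinitely many lines. Unbounded corners with such angles are treated in
\cite{K15}. We know of no earlier explicit exact formula for a bounded
polyhedron with general angles.

Here we remove the restrictions on shape and dimension. Like \cite{K11}, we use
double layer potentials, but we obtain their density from the Neumann series.
That series is classical; for iterated wave potentials see \cite{BB,FG}. In the
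static case it converges because the boundary operator is a contraction, an idea
going back to Poincar\'e \cite{SW,KPS}. For waves that argument is not
available, and in 3D each iteration differentiates the data once more in time.
Our main task is to prove that on a polyhedron the series nevertheless converges
geometrically. The proof combines Poincar\'e's argument with the separation of
variables on cones used by Cheeger and Taylor \cite{CT}.

Section~\ref{S:form} sets up the problem, and Section~\ref{S:wave} proves the
convergence (Theorem~\ref{T:conv}). Section~\ref{S:means} contains the inversion
formulae for all polyhedra (Theorems~\ref{T:rev}--\ref{T:half}). In
Section~\ref{S:finite} we replace the series by finite sums for polygons and
right prisms (Theorems~\ref{T:polygon} and~\ref{T:prism}). For a general
polyhedron in three or more dimensions our formula remains an infinite series.

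\section{Formulation of the problem\label{S:form}}

By a \emph{polyhedron} we mean a bounded domain $\Omega\subset\R^n$, $n\ge2$,
whose boundary $\Gamma$ is locally a Lipschitz graph and lies in finitely many
hyperplanes. Its exterior normal is $\nn$. For real $f\in C_0^\infty(\R^n)$ let
$p$ solve
\[
p_{tt}=\Delta p,\qquad p(x,0)=f(x),\qquad p_t(x,0)=0
\]
in the whole space. We wish to find $f$ in $\Omega$ from the data
$g=p|_\Gamma$.

\subsection{Spherical means}

Let $M(y,r)$ be the mean of $f$ over the sphere with center $y\in\Gamma$ and
radius $r$. The classical solution of the Cauchy problem gives
\begin{equation}\label{E:means}
g(y,t)=\frac1{(n-2)!}\,\partial_t^{\,n-1}\int_0^t(t^2-r^2)^{(n-3)/2}\,rM(y,r)\,dr .
\end{equation}
In 3D this reads $g=\partial_t(tM)$. Hence a formula that recovers $f$ from $g$
on $0\le t\le T$ also recovers it from the means with radii $r\le T$.

\subsection{Double layer potentials}

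Let $G(x,t)$ be the retarded fundamental solution of the wave equation. Our
densities $h$ are smooth functions of $t$ with values in $H^{1/2}(\Gamma)$. The
retarded ($+$) and advanced ($-$) potentials are
\begin{equation}\label{E:D}
D_\pm h(x,t)=2\operatorname{div}\int_\Gamma\nn(y)\int_{\R}G(x-y,\tau)\,h(y,t\mp\tau)\,d\tau\,dS(y),
\end{equation}
where $h$ vanishes for large $\mp t$. Let $N_\pm h$ be the half-sum of the two
traces of $D_\pm h$ on $\Gamma$. Inside a face, it is given by (\ref{E:D}) with
the hyperplane of that face omitted from the integral.

We use the following standard facts \cite{Sayas}.
\begin{itemize}
\item The interior trace of $D_\pm h$ is $h+N_\pm h$, and the exterior trace is
$-h+N_\pm h$.
\item The Laplace transform in $t$ turns $D_+$ and $N_+$ into operators
$D(s):H^{1/2}(\Gamma)\to H^1(\R^n\setminus\Gamma)$ and
$N(s):H^{1/2}(\Gamma)\to H^{1/2}(\Gamma)$. They are holomorphic and
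polynomially bounded for $\re s\ge1$.
\item The single layer potential for $s^2-\Delta$ with density
$\psi\in H^{-1/2}(\Gamma)$ lies in $H^1(\R^n)$. Its interior and exterior normal
derivatives are $\frac12(\pm\psi-N(s)'\psi)$, where the prime denotes the
transpose.
\end{itemize}

\section{Explicit solution of the wave equation in a polyhedron\label{S:wave}}

To solve the Dirichlet problems we must invert $I+N_-$ and $I-N_+$. We shall
show that the powers of $N(s)$ decay geometrically when $s$ lies in a region
\begin{equation}\label{E:log}
\re s\ge C_0\log(2+|\im s|).
\end{equation}
For real $\zeta\in(-1,1)$, the operator $I-\zeta N(s)'$ corresponds to a
self-adjoint transmission problem. We continue the solution of that problem to a
disc $|\zeta|<\kappa$ with $\kappa>1$, by induction on the dimension. The
constants $C$ and $k$ may change from line to line.

\subsection{A transmission problem}

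Call an open cone \emph{admissible} if its boundary lies in finitely many
hyperplanes and it is empty, the whole space, or the region above a Lipschitz
graph. Its \emph{link} is its intersection with the unit sphere. We consider
pairs $(X,Y)$ of two types, each with a constant $c$:
\begin{itemize}
\item[(a)] $X=\R^n$, $Y$ is $\Omega$ or a translate of an admissible cone, and
$c=1$;
\item[(b)] $X=\Sp^l$ with $l\ge1$, $Y$ is the link of an admissible cone, and
$c=(l-1)^2/4$.
\end{itemize}
Near a point $x_0\in X$, the set $Y$ coincides with a \emph{model} $Y_0$. In
geodesic polar coordinates $(r,\xi)$ about $x_0$, the model is given by
$\xi\in\Sigma$, where $\Sigma$ is the link of the tangent cone of $Y$ at $x_0$.
This cone is again admissible. Indeed, the graph condition means that a cone is
mapped into itself by an open cone of translations, and this property survives
passing to a tangent cone and factoring out a line. Thus $Y$ is a Lipschitz set,
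and $(X,Y_0)$ is a pair of the same type as $(X,Y)$.

For $-1<\zeta<1$ put $\rho=1+\zeta$ in $Y$ and $\rho=1-\zeta$ in
$Y'=X\setminus\overline Y$. Let $A$ be the self-adjoint operator in
$L^2(X,\rho)$ given by the form $\int\rho(|\nabla u|^2+c|u|^2)$ on $H^1(X)$. Set
\[
R(\lambda)=(A+\lambda^2)^{-1},\qquad U(z)=e^{-z\sqrt A}\quad(\re z>0).
\]
If $Y$ or $Y'$ is empty, these operators do not depend on $\zeta$, and the
estimates below are trivial.

We say that a family of operators, given for $-1<\zeta<1$, is \emph{dominated
by} a number $B$ if it extends holomorphically to $|\zeta|<\kappa$ with norm at
most $B$. The norm is that of the unweighted $L^2(X)$ unless stated otherwise.
The radius $\kappa>1$ depends only on $\Omega$ and will be decreased finitely
many times. Domination passes to sums and products. It also passes to integrals
with integrable bounds, because by Vitali's theorem the extensions depend
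continuously on the parameters. It therefore suffices to prove every identity
for real $\zeta$.

\subsection{Static estimates}

Let $\lambda\ge0$ and $c+\lambda^2>0$. Equip $H^1(X)$ with the norm
$\|u\|_\lambda^2=\int(|\nabla u|^2+(c+\lambda^2)|u|^2)$. There are extension
operators from $Y$ and from $Y'$ to $X$ whose norms are at most a constant $K$
independent of $\lambda$. For $c>0$ we take Stein's extension, which is bounded
in both $L^2$ and $H^1$ \cite{Stein}. If $c=0$, then $Y$ and $Y'$ are
complementary arcs of a circle, and we map one affinely onto the other, keeping
the endpoints fixed.

The form of $A+\lambda^2$ is $\langle(I+\zeta J)u,v\rangle_\lambda$, where $J$
is self-adjoint, equals $I$ on $H_0^1(Y)$ and equals $-I$ on $H^1_0(Y')$. Hence
$J$ preserves the orthogonal complement $\mathcal H$ of these two subspaces. A
function $u\in\mathcal H$ has the least norm among all extensions of $u|_Y$, and
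likewise of $u|_{Y'}$. So each of $Y$ and $Y'$ carries at least the fraction
$K^{-2}$ of $\|u\|_\lambda^2$, and
\[
\|J|_{\mathcal H}\|\le1-2K^{-2}<1 .
\]
Consequently $(I+\zeta J|_{\mathcal H})^{-1}$ is dominated by a constant
independent of $\lambda$.

The function $u=R(\lambda)F$ solves
$\langle(I+\zeta J)u,v\rangle_\lambda=\int\rho F\bar v$. For $v$ in $H_0^1(Y)$
or $H^1_0(Y')$, the factor $1\pm\zeta$ cancels. Thus these two components of $u$
do not depend on $\zeta$, and the third is obtained by inverting
$I+\zeta J|_{\mathcal H}$. It follows that
\begin{equation}\label{E:static}
R(\lambda)\ \text{is dominated by}\ C(c+\lambda^2)^{-1}.
\end{equation}
For the pair $(\R^n,\Omega)$, the same argument shows that $A^{-1}:L^2\to H^1$
is dominated by a constant. So is the map $\mu\mapsto u_1$ from
$H^{-1/2}(\Gamma)$ to $H^1$ defined by
\begin{equation}\label{E:u1}
\int\rho(\nabla u_1\cdot\nabla v+u_1v)=\langle\mu,v|_\Gamma\rangle,\qquad v\in H^1(\R^n),
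\end{equation}
since here $u_1\in\mathcal H$.

For real $\tau>0$ the spectral theorem gives
\begin{equation}\label{E:U}
U(\tau)=\frac2\pi\int_0^\infty\lambda\sin(\lambda\tau)R(\lambda)\,d\lambda .
\end{equation}
For $\lambda<1/\tau$ we use $|\sin\lambda\tau|\le\lambda\tau$. For
$\lambda>1/\tau$ we integrate by parts, using
$\partial_\lambda(\lambda R)=R-2\lambda^2R^2$. By (\ref{E:static}),
\begin{equation}\label{E:real}
U(\tau)\ \text{is dominated by}\ C,\ \text{uniformly in}\ \tau>0 .
\end{equation}
Our next aim is to show, for every pair of type (b) and for $(\R^n,\Omega)$,
that
\begin{equation}\label{E:H}
U(z)\ \text{is dominated by}\ C\bigl(1+(\re z)^{-k}\bigr)\quad\text{for }\re z>0,\ |\im z|\le\pi .
\end{equation}

\subsection{The models}

Let $l=\dim X$, and let $A_0$, $R_0$, $U_0$ correspond to a model $Y_0$. Let $B$
be a ball about $x_0$ of radius at most $1$, with indicator function $1_B$. If
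$l\ge2$, assume that (\ref{E:H}) holds for the operators $A_\Sigma$, $U_\Sigma$
of the pair $(\Sp^{l-1},\Sigma)$. We claim that
\begin{equation}\label{E:model}
1_BU_0(z)1_B\ \text{is dominated by}\ C(\re z)^{-k}\quad\text{for }0<\re z\le1,\ |\im z|\le1 .
\end{equation}

If $l=1$, a nontrivial model is a half-circle. Identify $F$ with its
restrictions $F_+$ and $F_-$ to $Y_0$ and to the mirror image of $Y_0$. Let
$U_N$ and $U_D$ be the analogues of $U$ for the Neumann and Dirichlet problems
on $(0,\pi)$. Then
\[
(U_0F)_\pm=\tfrac12U_N\bigl((1+\zeta)F_++(1-\zeta)F_-\bigr)\pm\tfrac12(1\mp\zeta)U_D(F_+-F_-),
\]
as one sees by checking the continuity of $u$ and $\rho u'$ at the endpoints.
This proves (\ref{E:model}).

Now let $l\ge2$. The weight $\rho$ depends only on $\xi$. Multiply all functions
by $r^{(l-1)/2}$ in case (a), and by $(\sin r)^{(l-1)/2}$ in case (b). On the
eigenspace $A_\Sigma=\nu^2$, $\nu\ge0$, the operator $A_0$ then becomes the
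Friedrichs extension of
\[
\mathcal L_\nu=-\partial_r^2+\frac{\nu^2-1/4}{r^2}+1\quad\text{(a)},\qquad
\mathcal L_\nu=-\partial_r^2+\frac{\nu^2-1/4}{\sin^2r}\quad\text{(b)}.
\]
For $z>0$, the kernel of $V(z)=\frac12A_0^{-1/2}U_0(z)$ on this eigenspace is
the Green's function of $-\partial_z^2+\mathcal L_\nu$. It can be read off from
the Green's functions of hyperbolic space.

In case (a), the operator $-\partial_z^2+\mathcal L_\nu$ is the Fourier
transform in $y$, at frequency $1$, of
\[
-\partial_z^2-\partial_y^2-\partial_r^2+(\nu^2-\tfrac14)r^{-2}
=r^{-5/2}(-\Delta_{\mathbb H^3}+\nu^2-1)r^{1/2}.
\]
The Green's function of $-\Delta_{\mathbb H^3}+\nu^2-1$ at distance $d$ is
$e^{-\nu d}/(4\pi\sinh d)$. In case (b),
$\sin^2r\,(-\partial_z^2+\mathcal L_\nu)=-\Delta_{\mathbb H^2}+\nu^2-\frac14$
for the metric $(dz^2+dr^2)/\sin^2r$. If $Z$ is the hyperbolic cosine of the
distance, the Green's function of this operator is
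\[
\frac1{2\pi}Q_{\nu-1/2}(Z)=\frac1{2\pi}\int_{\operatorname{arccosh}Z}^\infty\frac{e^{-\nu u}\,du}{\sqrt{2\cosh u-2Z}} .
\]
Rescale $y$ by $\sqrt{rr'}$ in the first case, and substitute
$\cosh u=Z+y^2/2$ in the second. We find that $V(z)$ has the operator-valued
kernel
\begin{equation}\label{E:kernel}
V(z;r,r')=\int_{\R}\frac{U_\Sigma(d)}{4\pi\sinh d}\cos(\gamma y)\,dy,\qquad\cosh d=Z+\frac{y^2}2,
\end{equation}
where
\begin{align*}
Z&=1+\frac{z^2+(r-r')^2}{2rr'},&\gamma&=\sqrt{rr'}&&\text{in case (a)},\\
Z&=1+\frac{2\sinh^2(z/2)+2\sin^2((r-r')/2)}{\sin r\sin r'},&\gamma&=0&&\text{in case (b)}.
\end{align*}

Let $r,r'\le1$, $0<\varepsilon=\re z\le2$ and $|\im z|\le2$. When $\re a>0$, the
distance from $a^2$ to $(-\infty,0]$ is at least $(\re a)^2$. Apply this to
$a=z$ or to $a=\sinh(z/2)$. It shows that $w=Z+y^2/2$ lies at distance at least
$\varepsilon^2/C$ from $(-\infty,1]$. So $d=\operatorname{arccosh}w$ is
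holomorphic in $z$, with $\re d>0$ and $|\im d|<\pi$, and
\[
\min\{|\sinh d|,\ \sinh\re d\}\ge\operatorname{dist}(w,[-1,1])\ge\varepsilon^2(1+|\re w|)/C .
\]
The first inequality follows from $\sinh^2d=w^2-1$ and
$|w-\cos\im d|\le\sinh\re d$. Moreover, $\int(1+|a+y^2/2|)^{-1}dy$ is bounded
uniformly in $a\in\R$.

Hence (\ref{E:kernel}) persists for these $z$ by analytic continuation. By
(\ref{E:H}) for the link, the kernel is dominated by $C\varepsilon^{-2k-2}$,
uniformly in $r$ and $r'$. The same is then true of $1_BV(z)1_B$. Finally
$U_0=-2\partial_zV$, and Cauchy's formula on a circle of radius $\re z/2$ gives
(\ref{E:model}).

\subsection{Induction on the dimension}

Let $(X,Y)$ be of type (b) or equal to $(\R^n,\Omega)$, and suppose that
(\ref{E:H}) holds on all spheres of smaller dimension. Since $\partial Y$ is
compact, we can split $X$ into finitely many measurable sets $E$ with the
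following property. For some $\delta>0$, the $2\delta$-neighborhood of $E$ lies
in an open set $B$ that either is a ball in which $Y$ coincides with its model,
or does not meet $\partial Y$. In the second case we take the empty model. In
both cases (\ref{E:model}) holds.

For real $\zeta$, the equation $u_{tt}+Au=0$ has unit speed of propagation,
because the energy flux $2\rho u_t\nabla u$ does not exceed the energy density.
Therefore $\cos(t\sqrt A)1_E=1_B\cos(t\sqrt{A_0})1_E$ for $|t|\le\delta$. Since
$R(\lambda)=\lambda^{-1}\int_0^\infty e^{-\lambda t}\cos(t\sqrt A)\,dt$, the
operator
\[
W(\lambda)=R(\lambda)1_E-1_BR_0(\lambda)1_E
\]
has norm at most $C\lambda^{-2}e^{-\delta\lambda}$ for
$\zeta\in[-\frac12,\frac12]$. By (\ref{E:static}) it is also dominated by
$C\lambda^{-2}$. Apply the two-constants theorem in the disc slit along
$[-\frac12,\frac12]$, and decrease $\kappa$. We find that $W(\lambda)$ is
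dominated by $C\lambda^{-2}e^{-2\delta'\lambda}$ for some $\delta'\in(0,1)$.

By (\ref{E:U}) and analytic continuation,
\[
U(z)1_E=1_BU_0(z)1_E+\frac2\pi\int_0^\infty\lambda\sin(\lambda z)W(\lambda)\,d\lambda
\qquad(\re z>0,\ |\im z|\le\delta').
\]
The integral is dominated by $C|z|$. Summing over $E$, we see that $U(z)$ is
dominated by $C(\re z)^{-k}$ for $0<\re z\le1$ and $|\im z|\le\delta'$. The
identity $U(z)=U(z/j)^j$, with a fixed integer $j\ge\pi/\delta'$, extends this
to $|\im z|\le\pi$, with a larger $k$. For $\re z>1$ we write
$U(z)=U(1+i\im z)U(\re z-1)$ and use (\ref{E:real}). This proves (\ref{E:H}).

\subsection{Convergence of the Neumann series}

Take the pair $(\R^n,\Omega)$ and $s$ in the region (\ref{E:log}). Put
$\tilde s=\sqrt{s^2-1}$ with $\re\tilde s>0$, so that $|\tilde s-s|\le1$.
Integrate along the broken line from $0$ to $1/|\tilde s|$ and then to
$z_\pm=1/|\tilde s|\mp i$:
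\[
(\sqrt A\pm i\tilde s)\int_0^{z_\pm}e^{\mp i\tilde sz}U(z)\,dz=I-e^{\mp i\tilde sz_\pm}U(z_\pm).
\]
By (\ref{E:real}) and (\ref{E:H}), the integral is dominated by $C|s|^k$. The
last term is dominated by $C|s|^ke^{-\re s}$, which is at most $1/2$ if $C_0$ is
large. Hence both operators $(\sqrt A\pm i\tilde s)^{-1}$ are dominated by
$C|s|^k$. So is their product $(A-1+s^2)^{-1}$, with a larger $k$.

Given $\mu\in H^{-1/2}(\Gamma)$, let $u\in H^1(\R^n)$ be the unique solution of
\begin{equation}\label{E:trans}
\int\rho(\nabla u\cdot\nabla v+s^2uv)=\langle\mu,v|_\Gamma\rangle,\qquad v\in H^1(\R^n).
\end{equation}
With $u_1$ from (\ref{E:u1}), we have
\[
u=u_1+(1-s^2)(A-1+s^2)^{-1}u_1=u_1+(1-s^2)A^{-1}u .
\]
The first expression shows that $\mu\mapsto u$ is dominated by $C|s|^k$ as a map
into $L^2$. The second then gives the same as a map into $H^1$.

For $\zeta$ close to $0$, put $\psi=(I-\zeta N(s)')^{-1}\mu$. By the jump
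relations, the single layer potential of $\psi$ solves (\ref{E:trans}), so it
equals $u$. The same relations give
$\langle\psi,v|_\Gamma\rangle=\int(\nabla u\cdot\nabla v+s^2uv)$. Thus
$(I-\zeta N(s)')^{-1}$ extends holomorphically to $|\zeta|<\kappa$, with norm at
most $C|s|^k$. Cauchy's inequalities for its Taylor coefficients yield, with
$q=1/\kappa$,
\begin{equation}\label{E:powers}
\|N(s)^m\|_{H^{1/2}\to H^{1/2}}\le Cq^m|s|^k,\qquad m=0,1,2,\dots
\end{equation}

Finally, let $h$ vanish for $t<0$, and fix $T$. By causality we may cut $h$ off
between $T$ and $T+1$. Its Laplace transform is then entire and is
$O(|s|^{-j})$ in $\re s\ge1$, with a constant controlled by $j$ time derivatives
of $h$. In the inverse Laplace transforms for $N_+^mh$ and $D_+N_+^mh$, move the
contour to the boundary of (\ref{E:log}). There
$|e^{st}|\le(2+|s|)^{C_0T}$ for $t\le T$, so (\ref{E:powers}) can be integrated
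once $j$ is large. We have proved the following.

\begin{theorem}\label{T:conv}
For every polyhedron $\Omega$ there is $q<1$ such that (\ref{E:powers}) holds in
a region (\ref{E:log}). For every $T$ there are $C$ and $j$ such that, if $h$
vanishes for $t<0$, then for all $m\ge0$ and $t\le T$,
\[
\|N_+^mh(t)\|_{H^{1/2}(\Gamma)}+\|D_+N_+^mh(t)\|_{H^1(\R^n\setminus\Gamma)}
\le Cq^m\|h\|_{C^j([0,T+1];H^{1/2}(\Gamma))}.
\]
The same holds for $N_-$ and $D_-$ with time reversed.
\end{theorem}

The operators commute with $\partial_t$, so time derivatives obey the same
estimate.

The theorem does not extend to all curved surfaces. On the unit circle, $N(s)$
has the eigenvalues $-s(I_lK_l)'(s)$. Take
$s=l^{1/6}-i(l-2^{-1/3}l^{1/3}x)$ and let $l\to\infty$. By the Airy asymptotics
of Bessel functions, these eigenvalues tend to
$\pi[\mathrm{Ai}(\mathrm{Bi}+i\mathrm{Ai})]'(x)$. At a zero $x$ of $\mathrm{Ai}$
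the limit is $-1$, which rules out (\ref{E:powers}).

\section{Explicit inversion of the spherical means\label{S:means}}

\subsection{Time reversal in the presence of exterior sources\label{S:rev}}

Here $f$ need not be supported in $\Omega$. Let $\eta$ be a smooth function
equal to $1$ for $t\le0$ and to $0$ for $t\ge1$, and put $g_T=\eta(t-T)g$. By
Theorem~\ref{T:conv}, the series
\[
u_T=\sum_{m=0}^\infty(-1)^mD_-N_-^mg_T
\]
converges in $H^1(\Omega)$, together with all its time derivatives. Its sum
solves the wave equation, vanishes for $t\ge T+1$, and has the boundary values
$(I+N_-)\sum(-N_-)^mg_T=g_T$.

The difference $\eta(t-T)p-u_T$ has zero boundary values and solves the wave
equation with the source $2\eta'p_t+\eta''p$. The energy inequality gives
\[
\|f-u_T(\cdot,0)\|_{H^1(\Omega)}\le C\sup_{T\le t\le T+1}\bigl(\|p\|_{L^2(\Omega)}+\|p_t\|_{L^2(\Omega)}\bigr).
\]
For odd $n$, the Huygens principle shows that the right side vanishes and
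$g_T=g$ as soon as
$T\ge\max\{|x-x'|:x\in\overline\Omega,\ x'\in\operatorname{supp}f\}$. For even
$n$, the right side is $O(T^{-n})$. Each term of the series satisfies
$\Delta^ju=\partial_t^{2j}u$, so interior elliptic regularity applies to it. We
arrive at the main inversion formula.

\begin{theorem}\label{T:rev}
Let $\Omega\subset\R^n$ be any polyhedron, and let $f\in C_0^\infty(\R^n)$. Then,
in $\Omega$,
\begin{align}
f&=\sum_{m=0}^\infty(-1)^mD_-N_-^mg\big|_{t=0}&&\text{for odd }n,\label{E:odd}\\
f&=\lim_{T\to\infty}\sum_{m=0}^\infty(-1)^mD_-N_-^mg_T\big|_{t=0}&&\text{for even }n.\notag
\end{align}
In each series, the $m$-th term is $O(q^m)$ in $H^1(\Omega)$, and also uniformly
with each of its derivatives on compact subsets of $\Omega$. For even $n$, the
error at finite $T$ is $O(T^{-n})$ in $H^1(\Omega)$.
\end{theorem}

Rough sources require only a filter. Let $n$ be odd and let $f\in L^2$ have
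compact support. Convolve $g$ in time with an even, compactly supported
mollifier of width $\varepsilon$. The result is the data of a function
$f_\varepsilon\in C_0^\infty$, and $f_\varepsilon\to f$ in $L^2$. The $C^j$ norm
of these data is $O(\varepsilon^{-j-1})$. Hence the first
$C\log(1/\varepsilon)$ terms of (\ref{E:odd}), applied to the filtered data,
converge to $f$ in $L^2(\Omega)$ as $\varepsilon\to0$.

\subsection{Inversion formula in 3D}

For $n=3$ we have $G=\delta(t-|x|)/(4\pi|x|)$. With $r=|x-y|$, formula
(\ref{E:D}) becomes
\[
D_-h(x,t)=\int_\Gamma\bigl[(1-r\partial_t)h\bigr](y,t+r)\,d\varpi_x(y),\qquad
d\varpi_x(y)=\frac{\nn(y)\cdot(y-x)}{2\pi r^3}\,dS(y).
\]
The same integral gives $N_-h$ inside the faces. The measure $d\varpi_x$ is the
signed solid angle divided by $2\pi$, so each plane contributes at most $1$ to
its total variation. All iterated integrals therefore converge absolutely, and
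(\ref{E:odd}) takes the following form.

\begin{theorem}\label{T:3d}
Let $\Omega\subset\R^3$ be any polyhedron, $f\in C_0^\infty(\R^3)$ and
$x\in\Omega$. Put $y_{-1}=x$ and $r_i=|y_i-y_{i-1}|$. Then
\[
f(x)=\sum_{m=0}^\infty(-1)^m\int_{\Gamma^{m+1}}
\Bigl[\prod_{i=0}^m(1-r_i\partial_t)\,\partial_t\bigl(tM(y_m,t)\bigr)\Bigr]_{t=r_0+\dots+r_m}
\prod_{i=0}^md\varpi_{y_{i-1}}(y_i),
\]
and the series converges geometrically.
\end{theorem}

The term $m=0$ is the universal backprojection of \cite{XW}. The $m$-th term
backprojects the filtered data along all broken lines from $x$ with $m+1$
vertices on $\Gamma$.

\subsection{Reconstruction from half-time data\label{S:half}}

Now let $f\in C_0^\infty(\Omega)$, and extend $p$ and $g$ by zero for $t<0$.
Following \cite{DK,EHK}, we look for the Radon projections
$\mathcal Rf(\omega,\sigma)=\int_{x\cdot\omega=\sigma}f$. The classical Radon
inversion formula then gives $f$. Put $H(\omega)=\sup_\Omega x\cdot\omega$. By
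d'Alembert's formula,
\begin{equation}\label{E:dal}
\mathcal Rp(\omega,\sigma,t)=\tfrac12\mathcal Rf(\omega,\sigma-t)\qquad\text{for }\sigma\ge H(\omega),\ t\ge0 .
\end{equation}

Let $\phi=-\sum_mN_+^mg$. The exterior trace of $w=D_+\phi$ is $g$, so $w=p$
outside $\Omega$ by the energy inequality. In the whole space,
$w_{tt}-\Delta w=2\operatorname{div}(\nn\phi\,dS)$. Take the Radon transform and
solve the resulting one-dimensional wave equation. For $\sigma>H(\omega)$ we
obtain
\[
\mathcal Rw(\omega,\sigma,t)=-\int_\Gamma(\nn\cdot\omega)\,\phi(y,t-\sigma+y\cdot\omega)\,dS(y).
\]
Comparison with (\ref{E:dal}) gives, for all $\sigma$,
\begin{equation}\label{E:radon}
\mathcal Rf(\omega,\sigma)=2\sum_{m=0}^\infty\int_\Gamma(\nn(y)\cdot\omega)\,(N_+^mg)(y,y\cdot\omega-\sigma)\,dS(y).
\end{equation}
The right side involves $g$ only for $t\le H(\omega)-\sigma$. The sum of
$H(\omega)-\sigma$ and $H(-\omega)+\sigma$ is at most $\diam\Omega$, and
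$\mathcal Rf(\omega,\sigma)=\mathcal Rf(-\omega,-\sigma)$. So each projection can
be computed from the times $t\le\frac12\diam\Omega$. This proves

\begin{theorem}\label{T:half}
Let $\Omega\subset\R^n$ be any polyhedron, and let $f\in C_0^\infty(\Omega)$.
The Radon projections of $f$ are given by (\ref{E:radon}). The series and each
of its derivatives in $\sigma$ converge geometrically, uniformly for bounded
$\sigma$. All projections, and hence $f$, are obtained from the means $M(y,r)$
with $r\le\frac12\diam\Omega$.
\end{theorem}

For convex $\Omega$ this time cannot be shortened, by the usual visibility
argument \cite{SU}. If $T<\frac12\diam\Omega$, then $\Omega$ contains a closed
segment of length $2T$, with some direction $\omega$. Take
$f=\chi(x)\cos(\lambda x\cdot\omega)$, with $\chi$ supported near the midpoint.
The data on $\Gamma\times[0,T]$ and all their derivatives are then
$O(\lambda^{-\infty})$, so no stability estimate in Sobolev norms is possible.

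\section{Finite inversion formulae for polygons and prisms\label{S:finite}}

In this section we use the Poisson kernel of a strip of width $\alpha$,
\[
P_\alpha(x,\tau)=\frac1{2\alpha}\,\frac{\sin(\pi x/\alpha)}{\cosh(\pi\tau/\alpha)-\cos(\pi x/\alpha)} .
\]

\subsection{Convex polygons}

Our argument adapts the Sommerfeld--Malyuzhinets method \cite{Mal}. It is
related to the exact treatments of time-harmonic scattering by polygons in
\cite{HT,Ber}.

Let $\Omega\subset\R^2$ be a convex polygon, and let $f\in C_0^\infty(\Omega)$.
Write $\omega(\theta)=(\cos\theta,\sin\theta)$, also for complex $\theta$. Number
the vertices $v_j$ counterclockwise and periodically. The side
$\Gamma_j=[v_j,v_{j+1}]$ has the exterior normal $\omega(\theta_j)$, with
$\theta_j$ increasing. The angle at $v_j$, measured outside $\Omega$, is
$\alpha_j=\pi+\theta_j-\theta_{j-1}$. Let $\ell$ be the length of the shortest
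side.

From the data we form the functions
\[
b_j^\pm(\tau,t)=\sinh\tau\int_{[v_j,v_{j\pm1}]}g(y,t-|y-v_j|\cosh\tau)\,dl(y),\qquad\tau\in\R .
\]
They satisfy $|b_j^\pm|\le t\sup|g|$ for $t\ge0$. On such families we define
\[
(Qa)_j^\pm(\tau,t)=\int_{\R}\bigl[P_{\alpha_i}(\alpha_i-\pi,\tau-\tau')\,a_i^\pm(\tau',t')
+P_{\alpha_i}(\pi,\tau-\tau')\,a_i^\mp(\tau',t')\bigr]d\tau',
\]
where $i=j\pm1$ and $t'=t-|v_i-v_j|\cosh\tau$. The two kernels are positive and
have total mass $1$. Since $Q$ delays by at least $\ell$, the sum
$a=\sum_{m\ge0}Q^mb$ is finite at each time:
\begin{equation}\label{E:a}
a(\tau,t)=\sum_{0\le m<t/\ell}(Q^mb)(\tau,t).
\end{equation}

Fix $s>0$, and denote Laplace transforms in $t$ by hats. Put
$F(\theta)=\int f(x)e^{sx\cdot\omega(\theta)}dx$. We have
$\hat p=\frac s{2\pi}K_0(s|\cdot|)*f$. Also,
$K_0(s|x|)=\frac12\int e^{-sx\cdot\omega(\beta+i\tau')}d\tau'$ whenever
$x\cdot\omega(\beta)>0$. Hence
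\begin{equation}\label{E:side}
\hat g(y)=\frac s{4\pi}\int_{\R}e^{-sy\cdot\omega(\theta')}F(\theta')\,d\tau',\qquad
\theta'=\theta_j+i\tau',\quad y\in\Gamma_j .
\end{equation}
For $\beta\in[\theta_{j-1},\theta_j]$ and $\beta<\re\theta<\beta+2\pi$, define
\[
\psi_j(\theta)=\frac1{4\pi}\int_{\R}\cot\frac{\theta-\theta'}2\;e^{-sv_j\cdot\omega(\theta')}F(\theta')\,d\tau',
\qquad\theta'=\beta+i\tau' .
\]
The factor $e^{-sv_j\cdot\omega(\theta')}F(\theta')$ is
$O(e^{-s\varepsilon\cosh\tau'})$, where
$\varepsilon=\operatorname{dist}(\operatorname{supp}f,\Gamma)$. By Cauchy's
theorem, these integrals define a single holomorphic function in
$\theta_{j-1}<\re\theta<\theta_j+2\pi$. It is real on the real axis, and it is
bounded in the strip
\[
\Pi_j=\{\theta_{j-1}+\pi/2\le\re\theta\le\theta_j+3\pi/2\},
\]
which has width $\alpha_j$. Moving the contour across the pole gives
\begin{equation}\label{E:jump}
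F(\theta)=e^{sv_j\cdot\omega(\theta)}\bigl[\psi_j(\theta)-\psi_j(\theta+2\pi)\bigr],\qquad\theta_{j-1}<\theta<\theta_j .
\end{equation}

Next, consider
\[
W_j(\theta)=2\cos(\theta-\theta_j)\int_{\Gamma_j}\hat g(y)e^{sy\cdot\omega(\theta)}dl(y).
\]
Insert (\ref{E:side}), integrate along the side, and use
$\frac{2\cos x}{\sin x-\sin x'}=\cot\frac{x-x'}2-\cot\frac{\pi-x-x'}2$. The
result is
\begin{equation}\label{E:rel}
W_j(\theta)=e^{sv_{j+1}\cdot\omega(\theta)}\bigl[\psi_{j+1}(\theta)-\psi_{j+1}(\theta^*)\bigr]
-e^{sv_j\cdot\omega(\theta)}\bigl[\psi_j(\theta)-\psi_j(\theta^*)\bigr].
\end{equation}
Here $\theta^*\equiv2\theta_j+\pi-\theta\pmod{2\pi}$, and the real parts of
$\theta$ and $\theta^*$ lie in $(\theta_j,\theta_j+2\pi)$.

On the lines $\re\theta=\theta_j+3\pi/2$ and $\re\theta=\theta_j+\pi/2$ we have
$\theta^*=\bar\theta$. With $\ell_j=|v_{j+1}-v_j|$, relation (\ref{E:rel})
becomes
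\begin{align*}
-\im\psi_j&=\hat b_j^+-e^{-s\ell_j\cosh\tau}\im\psi_{j+1}&&\text{at }\theta=\theta_j+3\pi/2+i\tau,\\
-\im\psi_{j+1}&=\hat b_{j+1}^--e^{-s\ell_j\cosh\tau}\im\psi_j&&\text{at }\theta=\theta_j+\pi/2+i\tau .
\end{align*}
The first line is the right edge of $\Pi_j$. It lies inside $\Pi_{j+1}$, at
distance $\pi$ from the left edge of that strip. The second line is the left
edge of $\Pi_{j+1}$. It lies inside $\Pi_j$, at distance $\pi$ from the right
edge. Express the last term in each equation by the Poisson integral. Then the
values of $-\im\psi_j$ on the right ($+$) and left ($-$) edges of the strips
solve $\hat a=\hat b+\hat Q\hat a$. On bounded functions, $\hat Q$ has norm at
most $e^{-s\ell}<1$. These values are therefore the Laplace transforms
$\hat a_j^\pm$ of (\ref{E:a}).

Now let $\omega=\omega(\theta)$ be real and neither parallel nor perpendicular
to a side. Choose $j$ with $\theta_{j-1}<\theta<\theta_j$. Let $\Gamma_\omega$
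be the union of the closed sides on which $\nn\cdot\omega>0$. These are the
sides with $|\theta-\theta_k|<\pi/2$, say $k_1\le k\le k_2$, and we have
$k_1\le j\le k_2+1$. Put $\xi_k=2\theta_k+\pi-\theta$ for these $k$, and put
$\xi_{k_1-1}=\theta$ and $\xi_{k_2+1}=\theta+2\pi$. Add the relations
(\ref{E:rel}), taken at $\theta$ for $k<j$ and at $\theta+2\pi$ for $k\ge j$.
The sum telescopes, and (\ref{E:jump}) gives
\begin{equation}\label{E:tele}
F(\theta)=\sum_{k=k_1}^{k_2}W_k(\theta)+\sum_{k=k_1}^{k_2+1}e^{sv_k\cdot\omega}\bigl[\psi_k(\xi_{k-1})-\psi_k(\xi_k)\bigr].
\end{equation}

Put $\mu_k=\pi/\alpha_k$ and $\vartheta_k=\theta-\theta_{k-1}+\pi/2$. Thus
$\vartheta_k$ is the angle from $v_{k-1}-v_k$ to $\omega$, measured outside
$\Omega$. Both $\xi_{k-1}$ and $\xi_k$ lie inside $\Pi_k$. The distance from
$\xi_{k-1}$ to the left edge is $|\vartheta_k-\pi|$. The distance from $\xi_k$
is $2\alpha_k-\vartheta_k-\pi$ if $k\le k_2$, and $\vartheta_k+\pi$ if
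$k=k_2+1$.

At a real point at distance $x$ from the left edge, the Poisson integral and the
Cauchy--Riemann equations give
\[
\psi_k'=\sum_\pm\mp\frac1{2\alpha_k}\int_{\R}\partial_x\Bigl(\frac{\sinh\mu_k\tau}{\cosh\mu_k\tau\pm\cos\mu_kx}\Bigr)\hat a_k^\pm(\tau)\,d\tau .
\]
Integrating in $x$, we find that the bracket in (\ref{E:tele}) equals
$\sum_\pm\int e_k^\pm\hat a_k^\pm\,d\tau$, where
\[
e_k^\pm(\tau)=\pm\frac{\sinh\mu_k\tau}{2\alpha_k}\left[\frac1{\cosh\mu_k\tau\pm\cos\mu_k(\vartheta_k+\pi)}
-\frac1{\cosh\mu_k\tau\pm\cos\mu_k(\vartheta_k-\pi)}\right].
\]
These kernels decay exponentially in $\tau$. Finally,
$F(\theta)=\int\mathcal Rf(\omega,\sigma)e^{s\sigma}d\sigma$, and (\ref{E:tele})
holds for all $s>0$. The uniqueness theorem for the Laplace transform yields

\begin{theorem}\label{T:polygon}
Let $\Omega$ be any convex polygon, and let $f\in C_0^\infty(\Omega)$. If
$\omega$ is neither parallel nor perpendicular to a side, then
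\[
\mathcal Rf(\omega,\sigma)=2\int_{\Gamma_\omega}(\nn\cdot\omega)\,g(y,y\cdot\omega-\sigma)\,dl(y)
+\sum_{v_k\in\Gamma_\omega}\sum_\pm\int_{\R}e_k^\pm(\tau)\,a_k^\pm(\tau,v_k\cdot\omega-\sigma)\,d\tau,
\]
where $a$ is the finite sum (\ref{E:a}).
\end{theorem}

The finitely many remaining directions follow by continuity. As in
Section~\ref{S:half}, only the times $t\le\frac12\diam\Omega$ are needed. If no
side is shorter than $\frac12\diam\Omega$, we may thus replace $a$ by $b$. This
covers the square, the regular pentagon and the regular hexagon. In particular,
the square is inverted exactly without the unbounded integration of \cite{K11}.

\subsection{Non-convex polygons and right prisms}

A less compact finite formula comes from patching together local solutions. This
is a familiar use of the finite speed of propagation; see \cite{BY} for a
related scheme.

Let $\Omega\subset\R^3$ be a polyhedron, and let $f\in C_0^\infty(\R^3)$. As in
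Section~\ref{S:rev}, $p$ vanishes in $\overline\Omega$ for $t\ge T$, for some
$T$. Choose a finite smooth partition of unity $\chi_j$ on $\overline\Omega$,
smooth cut-offs $\tilde\chi_j$ and a number $\delta>0$, such that
$\tilde\chi_j=1$ within distance $\delta$ of $\operatorname{supp}\chi_j$, and
$\Omega$ coincides with a cone $C_j$ near $\operatorname{supp}\tilde\chi_j$.

Let $u_j^m$ solve $(\partial_t^2-\Delta)u_j^m=\chi_jF^m$ in $C_j$ and vanish for
large $t$. Its boundary values are $\chi_jg$ for $m=0$ and zero for $m>0$. The
sources are
\[
F^0=0,\qquad F^{m+1}=\sum_j\bigl(2\nabla\tilde\chi_j\cdot\nabla u_j^m+u_j^m\Delta\tilde\chi_j\bigr).
\]
The function $\sum_j\tilde\chi_ju_j^m$ solves the wave equation in $\Omega$ with
the source $F^m-F^{m+1}$. By the finite speed of propagation, $F^m$ and $u_j^m$
vanish for $t\ge T-m\delta$. For $t\ge0$, the sum over $m$ is therefore finite,
solves the homogeneous equation and has the boundary values $g$. It equals $p$,
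and so
\begin{equation}\label{E:finite}
f(x)=\sum_{0\le m<T/\delta}\ \sum_j\tilde\chi_j(x)\,u_j^m(x,0),\qquad x\in\Omega .
\end{equation}

Each $u_j^m$ is an integral against the Dirichlet Green's function of $C_j$ or
its normal derivative. For a wedge $0<\varphi<\alpha$, in cylindrical
coordinates $(r,\varphi,z)$, this function is classical \cite{Car,Fri}. It
equals $\Lambda(\varphi-\varphi')-\Lambda(\varphi+\varphi')$, where
\begin{equation}\label{E:wedge}
\Lambda(\gamma)=\sum_{|\gamma+2k\alpha|<\pi}\mathcal G(\gamma+2k\alpha)
-\int_0^\infty\bigl[P_\alpha(\pi+\gamma,\tau)+P_\alpha(\pi-\gamma,\tau)\bigr]\mathcal G(\pi+i\tau)\,d\tau .
\end{equation}
Here $\mathcal G(\gamma)$ is the free fundamental solution at the distance
$(r^2+r'^2-2rr'\cos\gamma+(z-z')^2)^{1/2}$. In a right prism, each $C_j$ is the
whole space, a wedge, or a wedge cut by a plane perpendicular to its edge. In
the last case one subtracts the mirror image of the wedge's Green's function.

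In 2D, formula (\ref{E:wedge}) holds with $z$ omitted. For
$f\in C_0^\infty(\Omega)$, we run the same construction forward in time in the
exterior of the polygon, adding one piece with $C_j=\R^2$ away from $\Gamma$.
This expresses $p$ outside $\Omega$ as a finite sum. Formula (\ref{E:dal}) with
$\sigma=H(\omega)$ then gives the projections of $f$. We obtain

\begin{theorem}\label{T:prism}
For a right prism over any polygon, convex or not, and for
$f\in C_0^\infty(\R^3)$, formula (\ref{E:finite}) recovers $f$ in the prism by
finitely many integrations against the kernels (\ref{E:wedge}) and their
derivatives. For any polygon $\Omega$ and $f\in C_0^\infty(\Omega)$, finitely
many such integrations recover $\mathcal Rf$ from the means with radii
$r\le\frac12\diam\Omega$.
\end{theorem}

\section*{Conclusions}

The spherical mean transform with centers on the boundary of a polyhedron can be
inverted explicitly in every dimension, without any symmetry or convexity. One
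may choose a formula that tolerates exterior sources or one that uses half-time
data. Both are geometrically convergent series of iterated double layer
potentials. For all polygons and all right prisms there are finite formulae.

We have not found a finite formula for a general polyhedron in 3D. By
(\ref{E:finite}), one would follow from explicit Green's functions for the cones
at the vertices, but we know of no closed form for a general trihedral corner.
We have also not optimized the ratio $q$ or the number $j$ of time derivatives
in Theorem~\ref{T:conv}, and we have not tested the formulae numerically.

\begin{thebibliography}{99}
\bibitem{AK} M. Agranovsky and P. Kuchment, Uniqueness of reconstruction and an
inversion procedure for thermoacoustic and photoacoustic tomography with
variable sound speed, \emph{Inverse Problems} 23 (2007), 2089--2102.
\bibitem{AgK} M. Agranovsky and L. Kunyansky, On the exactness of the universal
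backprojection formula for the spherical means Radon transform,
arXiv:2207.08262.
\bibitem{BB} R. Balian and C. Bloch, Distribution of eigenfrequencies for the
wave equation in a finite domain I, \emph{Ann. Physics} 60 (1970), 401--447.
\bibitem{Ber} J. M. L. Bernard, A spectral approach for scattering by impedance
polygons, \emph{Quart. J. Mech. Appl. Math.} 59 (2006), 517--550.
\bibitem{BY} O. P. Bruno and T. Yin, Multiple-scattering frequency-time hybrid
solver for the wave equation in interior domains, arXiv:2206.01869.
\bibitem{Car} H. S. Carslaw, Diffraction of waves by a wedge of any angle,
\emph{Proc. London Math. Soc.} (2) 18 (1920), 291--306.
\bibitem{CT} J. Cheeger and M. Taylor, On the diffraction of waves by conical
singularities I, \emph{Comm. Pure Appl. Math.} 35 (1982), 275--331.
\bibitem{DK} N. Do and L. Kunyansky, Theoretically exact photoacoustic
reconstruction from spatially and temporally reduced data, arXiv:1806.08412.
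\bibitem{EHK} M. Eller, P. Hoskins and L. Kunyansky, Microlocally accurate
solution of the inverse source problem of thermoacoustic tomography,
arXiv:2004.07364.
\bibitem{FHR} D. Finch, M. Haltmeier and Rakesh, Inversion of spherical means
and the wave equation in even dimensions, \emph{SIAM J. Appl. Math.} 68 (2007),
392--412.
\bibitem{FPR} D. Finch, S. Patch and Rakesh, Determining a function from its
mean values over a family of spheres, \emph{SIAM J. Math. Anal.} 35 (2004),
1213--1240.
\bibitem{Fri} F. G. Friedlander, \emph{Sound Pulses}, Cambridge University
Press, 1958.
\bibitem{FG} W. Fulks and R. B. Guenther, Hyperbolic potential theory,
\emph{Arch. Rational Mech. Anal.} 49 (1972), 79--88.
\bibitem{Halt} M. Haltmeier, Universal inversion formulas for recovering a
function from spherical means, \emph{SIAM J. Math. Anal.} 46 (2014), 214--232.
\bibitem{HT} J. H. Hannay and A. Thain, Exact scattering theory for any straight
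reflectors in two dimensions, \emph{J. Phys. A} 36 (2003), 4063--4080.
\bibitem{Keller} J. B. Keller, The scope of the image method, \emph{Comm. Pure
Appl. Math.} 6 (1953), 505--512.
\bibitem{KPS} D. Khavinson, M. Putinar and H. S. Shapiro, Poincar\'e's
variational problem in potential theory, \emph{Arch. Rational Mech. Anal.} 185
(2007), 143--184.
\bibitem{K07} L. Kunyansky, Explicit inversion formulae for the spherical mean
Radon transform, \emph{Inverse Problems} 23 (2007), 373--383.
\bibitem{K11} L. Kunyansky, Reconstruction of a function from its spherical
(circular) means with the centers lying on the surface of certain polygons and
polyhedra, \emph{Inverse Problems} 27 (2011), 025012.
\bibitem{K15} L. Kunyansky, Inversion of the spherical means transform in
corner-like domains by reduction to the classical Radon transform,
arXiv:1502.02640.
\bibitem{Mal} G. D. Malyuzhinets, Excitation, reflection and emission of surface
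waves from a wedge with given face impedances, \emph{Soviet Phys. Dokl.} 3
(1958), 752--755.
\bibitem{Nat} F. Natterer, Photo-acoustic inversion in convex domains,
\emph{Inverse Probl. Imaging} 6 (2012), 315--320.
\bibitem{Pal} V. P. Palamodov, Time reversal in photoacoustic tomography and
levitation in a cavity, \emph{Inverse Problems} 30 (2014), 125006.
\bibitem{Sayas} F.-J. Sayas, \emph{Retarded Potentials and Time Domain Boundary
Integral Equations: A Road Map}, Springer, 2016.
\bibitem{SU} P. Stefanov and G. Uhlmann, Thermoacoustic tomography with variable
sound speed, \emph{Inverse Problems} 25 (2009), 075011.
\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.
\bibitem{SW} O. Steinbach and W. L. Wendland, On C. Neumann's method for
second-order elliptic systems in domains with non-smooth boundaries,
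\emph{J. Math. Anal. Appl.} 262 (2001), 733--748.
\bibitem{XW} M. Xu and L. V. Wang, Universal back-projection algorithm for
photoacoustic computed tomography, \emph{Phys. Rev. E} 71 (2005), 016706.
\end{thebibliography}
\end{document}
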